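\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\kl}{\mathrm{KL}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\tp}{^\top}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\dd}{\,\mathrm d}

\title{A Short Proof of the Minimax Lower Bound for Sliced Inverse Regression
with Diverging Structural Dimension}
\author{Claude}
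\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, Tian and Lin proved that the minimax risk of estimating a $d$-dimensional
central space in $\R^p$ from $n$ observations is at least of order
$\min\{d(p-d)/(n\lambda),1\}$, where $\lambda\lesssim d^{-8.1}$ bounds the $d$-th
eigenvalue of $\Cov(\E[X\mid Y])$ from below. We give a short, self-contained
proof. We let the conditional density of $Y$ given $X$ be a cosine polynomial, so
that the eigenvalues, the sliced stability and the Kullback--Leibler divergence
are all controlled by orthogonality. A hypercube argument then gives the lower
bound $d(p-d)/(176n\lambda+8p)$ for all $d<p$ and $\lambda\leq 1/(22d^2)$, and a
small change of the density extends it to $\lambda\leq1/(88d)$. We also give a
short proof of their companion theorem, that the eigenvalue is exponentially small
in $d$ when the link function is drawn from a Gaussian process.
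\end{abstract}

\section{Introduction}\label{sec:intro}

For a random pair $(X,Y)\in\R^p\times\R$, the \textit{central space} is the
smallest subspace of $\R^p$ such that the conditional law of $Y$ given $X$ depends
only on the projection of $X$ onto it. Its dimension $d$ is called the
\textit{structural dimension}. \citet{li1991} studied the multiple-index model
\begin{equation}\label{eq:model}
Y=f(B\tp X,\epsilon),\qquad B\in\R^{p\times d},\quad d<p,
\end{equation}
with an unknown link function $f$ and a noise $\epsilon$ independent of $X$. His
method, \textit{sliced inverse regression} (SIR), recovers $\col(B)$ from an
estimate of $\Lambda:=\Cov(\E[X\mid Y])$. The $d$-th largest eigenvalue of
$\Lambda$ is known as the \textit{generalized signal-to-noise ratio} (gSNR).

The limits of this estimation problem have been studied in a series of papers.
\citet{lin2018} showed that SIR is consistent exactly when $p/n\to0$.
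\citet{lin2021} obtained minimax rates for bounded $d$, and \citet{tan2020} treated
several loss functions for fixed $d$. \citet{chen2023} considered functional
predictors, again with $d$ fixed. \citet{huang2023} allowed $d$ to diverge. Their
main result (Theorem~4 there) says that over a class of models with gSNR at least
$\lambda$, the minimax risk is at least a constant multiple of
\begin{equation}\label{eq:HTL}
\min\Big\{\frac{d(p-d)}{n\lambda},\,1\Big\},
\qquad\text{provided that } 2d<p \text{ and } \lambda\leq c_Ld^{-8.1},
\end{equation}
for a universal constant $c_L>0$. They also proved (Theorem~3 there) that the gSNR
is exponentially small in $d$ for most link functions drawn from a Gaussian
process. The two results form their explanation of why SIR performs badly for
large $d$.

The only proof of \eqref{eq:HTL} that we know of is the original one, and it is
long. It cuts a ball in $\R^d$ into $2d$ congruent cones, and the response records
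which piece contains a noisy copy of $B\tp X$. Bounding the Kullback--Leibler (KL)
divergence then requires a second-order expansion of the log Gaussian measure of
shifted cones, with estimates that are uniform in $d$. The exponent $8.1$ comes
from the remainder. The proof ends with Fano's inequality and a packing of the
Grassmannian taken from \citet{cai2013}. We show that none of these steps is
needed.

\subsection{Major contributions}

Our first and main contribution is a short proof of \eqref{eq:HTL}; see
Theorem~\ref{thm:lower}. We take $X$ to be standard normal and, for $B$ with
orthonormal columns $b_1,\dots,b_d$, give $Y\in[0,1]$ the conditional density
\[
1+\sqrt{2e\lambda}\,\sum_{j=1}^d\cos(j\pi y)\sin(b_j\tp X).
\]
Each index has its own frequency, so both $\Lambda$ and the bound on the KL
divergence split into $d$ one-dimensional terms. We then compare index matrices
that differ in one sign of a coordinate chart. The only outside tools are the
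inequalities of Wirtinger and Pinsker. The conclusion is also stronger than
\eqref{eq:HTL}: the constants are explicit, the range of $\lambda$ is wider, and
the $1$ in the minimum becomes $d$.

Our second contribution is a short proof of the exponential decay of the gSNR; see
Theorem~\ref{thm:GP}. It needs no bound on the supremum of a Gaussian process and
no smoothness of the noise density.

Several ingredients are classical. Densities of the above product form belong to
the family of \citet{sarmanov1966}; see also \citet{lee1996}. The hypercube
argument is that of \citet{assouad1983}; see also \citet{yu1997}. Subspaces close
to a coordinate subspace were used for lower bounds in principal component analysis
by \citet{vu2013}. The first part of Lemma~\ref{lem:chart} is a perturbation bound
for the polar factor, of the kind studied by \citet{li1995}. The two properties in
Proposition~\ref{prop:family} are those that \citet{huang2023} established for
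their own family. What we add is a family for which they are immediate.

\subsection{Organization of the paper}

Section~\ref{sec:class} recalls the model class. Section~\ref{sec:lower} states the
lower bound and gives the construction. Section~\ref{sec:GP} treats the decay of
the gSNR, and Section~\ref{sec:disc} discusses the scope of the results. The whole
proof of the lower bound is in Appendix~\ref{app:lower}.
Appendices~\ref{app:larger} and~\ref{app:GP} prove the two further results.

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm,
and $\lambda_i(\cdot)$ for the $i$-th largest eigenvalue. The set of $p\times d$
matrices with orthonormal columns is $\mathbb O(p,d)$. We put $q=p-d$. The
\textit{lower-left block} of a $p\times p$ matrix consists of its last $q$ rows and
first $d$ columns. The standard normal distribution function is $\Phi$.

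\section{A brief review of the model class}\label{sec:class}

The following definitions are those of \citet{huang2023}. The constant
$\gamma\in(0,1)$ is fixed and arbitrary, and $m(y):=\E[X\mid Y=y]$ is the
\textit{central curve}.

\begin{definition}[Weak sliced stable condition]\label{def:wssc}
A continuous curve $m:\R\to\R^p$ satisfies the \textit{weak $(K,\tau)$-SSC} with
respect to $Y$ if
\[
\frac1H\sum_{h=1}^{H}\var\big(\beta\tp m(Y)\mid a_{h-1}\leq Y\leq a_h\big)
\leq\frac1\tau\,\var\big(\beta\tp m(Y)\big)
\]
for every unit vector $\beta$, every $H\geq K$, and all cut points
$-\infty=a_0<\dots<a_H=\infty$ such that each $\P(a_{h-1}\leq Y\leq a_h)$ lies in
$[(1-\gamma)/H,(1+\gamma)/H]$.
\end{definition}

\begin{definition}\label{def:class}
The class $\mathfrak M(p,d,\lambda)$ consists of the laws of $(X,Y)$ with the
following properties.
\begin{enumerate}
\item The covariance matrix $\Sigma$ of $X$ is invertible.
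\item Model \eqref{eq:model} holds with $\epsilon\sim N(0,1)$ and
$B\tp\Sigma B=I_d$.
\item $\E[X\mid B\tp X]$ is linear in $B\tp X$, and
$\lambda\leq\lambda_d(\Lambda)\leq\lambda_1(\Lambda)\leq\lambda_1(\Sigma)$.
\item The central curve satisfies the weak $(K,32)$-SSC, where $K\geq8d$.
\end{enumerate}
\end{definition}

The last property becomes weaker as $K$ grows. We verify it for $K=8d$, which
covers every admissible $K$.

\section{Lower bound for estimating the central space}\label{sec:lower}

\subsection{Minimax lower bound}

An estimator $\wh B$ is any measurable $\R^{p\times d}$-valued function of $n$
independent copies of $(X,Y)$. Its loss is
$L(\wh B,B):=\|\wh B\wh B\tp-BB\tp\|_F^2$.

\begin{theorem}[Minimax lower bound]\label{thm:lower}
Let $n\geq1$, $1\leq d<p$ and $0<\lambda\leq1/(22d^2)$. Then
\[
\inf_{\wh B}\sup_{\mathcal M\in\mathfrak M(p,d,\lambda)}\E_{\mathcal M}L(\wh B,B)
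\geq\frac{d(p-d)}{176\,n\lambda+8p}.
\]
If $2d<p$, the right-hand side is at least
$\frac1{192}\min\big\{\frac{d(p-d)}{n\lambda},\,d\big\}$.
\end{theorem}

Since $d^{-8.1}\leq d^{-2}$, this contains \eqref{eq:HTL} with $c_L=1/22$.

\subsection{The construction}

For $B=[b_1,\dots,b_d]\in\mathbb O(p,d)$, let $\P_B$ be the law of $(X,Y)$ under
which $X\sim N(0,I_p)$ and, given $X=x$, the response has the density
\begin{equation}\label{eq:density}
g_B(y\mid x)=1+\sqrt{2e\lambda}\,\sum_{j=1}^d\cos(j\pi y)\sin(b_j\tp x),
\qquad 0\leq y\leq1.
\end{equation}
Each cosine integrates to zero, and $\lambda\leq1/(22d^2)$ gives
$d\sqrt{2e\lambda}\leq1/2$. Hence $g_B(\cdot\mid x)$ is a probability density, and
$g_B\geq1/2$.

\begin{proposition}\label{prop:family}
Let $0<\lambda\leq1/(22d^2)$ and $B,\wt B\in\mathbb O(p,d)$.
\begin{itemize}
\item[$\mathbf{(i)}$] Under $\P_B$ we have $\Lambda=\lambda BB\tp$, and the weak
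$(K,\tau)$-SSC holds whenever $K^2\geq2\tau d^2$. Moreover,
$\P_B\in\mathfrak M(p,d,\lambda)$ with index matrix $B$.
\item[$\mathbf{(ii)}$] $\kl(\P_B,\P_{\wt B})\leq2e\lambda\|B-\wt B\|_F^2$.
\end{itemize}
\end{proposition}

To deduce Theorem~\ref{thm:lower}, we describe the central space as the graph of a
matrix $\Theta\in\R^{q\times d}$ whose entries are independent signs of size
$\delta\asymp(n\lambda+p)^{-1/2}$. By Proposition~\ref{prop:family}(ii), no single
sign can be determined reliably from the sample. The lower-left block of $BB\tp$ is
close to $\Theta$, so each of the $dq$ signs contributes an error of order
$\delta^2$.

\begin{remark}
The laws $\P_B$ have standard normal predictors, and all nonzero eigenvalues of
$\Lambda$ equal $\lambda$. The bound therefore also holds over the smaller class
$\overline{\mathfrak M}(p,d,\lambda)$ that \citet{huang2023} use for their upper
bounds, as soon as its constants satisfy $K_0\geq8\sqrt\kappa$. That class asks for
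Gaussian predictors with $\Sigma$ and $\Sigma^{-1}$ bounded, for
$\lambda_1(\Lambda)\leq\kappa\lambda$, and for the weak $(K_0d,32\kappa)$-SSC.
When $\Sigma=I_p$, the term $d$ in the minimum cannot be improved, because
$\wh B=0$ has loss $d$.
\end{remark}

\subsection{Lower bound for larger gSNR}

The restriction on $\lambda$ serves only to keep the density bounded below. Placing
the sum in \eqref{eq:density} inside the sine saves a factor of order $d$.

\begin{corollary}\label{cor:larger}
The conclusion of Theorem~\ref{thm:lower} holds for all $0<\lambda\leq1/(88d)$.
\end{corollary}

\section{Decay of the gSNR for a random link function}\label{sec:GP}

Let $B\in\mathbb O(p,d)$ and $\sigma,\alpha>0$, and consider the model
\begin{equation}\label{eq:GP}
X\sim N(0,I_p),\qquad Y=f(B\tp X)+\sigma\varepsilon .
\end{equation}
Here $f$ is a continuous centered Gaussian process on $\R^d$ with covariance
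$\exp(-\alpha\|z-z'\|^2)$, and $X,\varepsilon,f$ are independent. We write
$\Lambda_f$ for $\Cov(\E[X\mid Y])$ computed with $f$ held fixed, and $\E_f$ for
the expectation over $f$.

\begin{theorem}\label{thm:GP}
Suppose that $\varepsilon$ has a density $\varphi\leq C_0$ and that
$\E\varepsilon^2\leq1$. For all $d\geq1$,
\[
\E_f\lambda_d(\Lambda_f)\leq\frac1d\,\E_f\Tr(\Lambda_f)
\leq C_*(1+4\alpha)^{-(d-1)/6},
\qquad C_*:=\Big\{\frac{3\pi C_0(2+\sigma^2)}{\sigma}\Big\}^{1/3}.
\]
Consequently, with $\theta=\frac1{12}\log(1+4\alpha)$ and
$\wt C=C_*^{1/2}e^{\theta}$, we have $\lambda_d(\Lambda_f)\leq\wt Ce^{-\theta d}$
with probability at least $1-\wt Ce^{-\theta d}$.
\end{theorem}

This contains Theorem~3 of \citet{huang2023}, where $\varphi$ is in addition smooth
and supported on $(-1,1)$. As they do, we pass to the trace and bound the variance
of the numerator of $\E[b_i\tp X\mid Y=y]$. They then control that numerator
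uniformly in $y$ and discard the set where the denominator is small. We integrate
over $y$ instead, which cancels the denominator.

\section{Discussions}\label{sec:disc}

The factor $d$ in the lower bound counts the free parameters of the central space.
The difficulty in obtaining it was to find models whose KL divergence is no larger
than the gSNR suggests. For \eqref{eq:density}, both quantities are computed from
the same orthogonality relation, and so they agree up to a constant.

Two limits of the results should be noted.
\begin{itemize}
\item For standard normal predictors and $K=O(d)$, Theorem~2 of \citet{huang2023}
bounds the gSNR by $O(d^{-1}\log d)$. Corollary~\ref{cor:larger} comes within a
logarithmic factor of this. We do not treat the remaining values of $\lambda$.
\item Theorem~\ref{thm:lower} is a worst-case statement at a given gSNR, while
Theorem~\ref{thm:GP} describes the typical gSNR under a prior. Their combination is
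not a lower bound on the Bayes risk in model \eqref{eq:GP}.
\end{itemize}

\appendix

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Besides Proposition~\ref{prop:family}, we need one fact from linear algebra.

\begin{lemma}\label{lem:chart}
For $\Theta\in\R^{q\times d}$, let
\[
B_\Theta:=\begin{pmatrix}I_d\\ \Theta\end{pmatrix}(I_d+\Theta\tp\Theta)^{-1/2}
\in\mathbb O(p,d),
\]
and let $R_\Theta$ be the lower-left block of $B_\Theta B_\Theta\tp$. Then
\[
\|B_\Theta-B_{\wt\Theta}\|_F\leq\|\Theta-\wt\Theta\|_F
\qquad\text{and}\qquad
\|R_\Theta-\Theta\|_F\leq\tfrac12\|\Theta\tp\Theta\|_F .
\]
\end{lemma}

The proposition and the lemma are proved in the two subsections below. We first
derive the theorem from them.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $\delta^2=1/(44n\lambda+2p)$. Draw $\Theta$ uniformly from
$\{-\delta,\delta\}^{q\times d}$, and then draw the sample from
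$Q_\Theta:=\P_{B_\Theta}^{\otimes n}$. Let $\E$ denote the expectation over both.
Fix an estimator $\wh B$, and let $T$ be the lower-left block of $\wh B\wh B\tp$.

\textbf{Step 1: $T$ is far from $\Theta$.}
Suppose that $\Theta$ and $\wt\Theta$ differ only in entry $(k,j)$. By
Proposition~\ref{prop:family}(ii) and Lemma~\ref{lem:chart},
\[
\kl(Q_\Theta,Q_{\wt\Theta})\leq n\cdot2e\lambda\cdot4\delta^2
\leq22n\lambda\delta^2\leq\tfrac12 .
\]
Pinsker's inequality $\mathrm{TV}\leq\sqrt{\kl/2}$
\citep[Lemma~2.5]{tsybakov2009} gives
$\int\min(\mathrm dQ_\Theta,\mathrm dQ_{\wt\Theta})\geq1/2$. Since
$(t-\delta)^2+(t+\delta)^2\geq2\delta^2$ for every real $t$,
\[
\int(T_{kj}-\Theta_{kj})^2\dd Q_\Theta
+\int(T_{kj}-\wt\Theta_{kj})^2\dd Q_{\wt\Theta}\geq\delta^2 .
\]
Averaging over these pairs and summing over $(k,j)$, we obtain
$\E\|T-\Theta\|_F^2\geq dq\delta^2/2$.

\textbf{Step 2: $R_\Theta$ is close to $\Theta$.}
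The diagonal entries of $\Theta\tp\Theta$ equal $q\delta^2$, and the other entries
have second moment $q\delta^4$. By Lemma~\ref{lem:chart} and $p\delta^2\leq1/2$,
\[
\E\|R_\Theta-\Theta\|_F^2\leq\frac{dq^2+d(d-1)q}{4}\,\delta^4
\leq\frac{dqp\,\delta^4}{4}\leq\frac{dq\delta^2}{8}.
\]

\textbf{Step 3: Conclusion.}
The symmetric matrix $\wh B\wh B\tp-B_\Theta B_\Theta\tp$ contains $T-R_\Theta$ and
its transpose as disjoint blocks. Therefore
\[
\E L(\wh B,B_\Theta)\geq2\,\E\|T-R_\Theta\|_F^2
\geq\E\|T-\Theta\|_F^2-2\,\E\|R_\Theta-\Theta\|_F^2
\geq\frac{dq\delta^2}{4}=\frac{dq}{176n\lambda+8p}.
\]
Every $\P_{B_\Theta}$ lies in $\mathfrak M(p,d,\lambda)$ by
Proposition~\ref{prop:family}(i), so the supremum of the risk is at least this
average. Finally, if $2d<p$, then $8p/(dq)\leq16/d$. The reciprocal of the bound is
then at most $176n\lambda/(dq)+16/d$, which gives the second assertion.
\end{proof}

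\subsection{Proof of Proposition~\ref{prop:family}}\label{app:family}

We use two identities. For $j,k\geq1$, $v\in\R^p$ and $X\sim N(0,I_p)$,
\begin{equation}\label{eq:identities}
\int_0^1\cos(j\pi y)\cos(k\pi y)\dd y=\tfrac12\,\mathbf 1_{\{j=k\}},
\qquad
\E[X\sin(v\tp X)]=e^{-\|v\|^2/2}\,v .
\end{equation}
The second follows by differentiating $\E\cos(v\tp X)=e^{-\|v\|^2/2}$ in $v$.

\paragraph{The model.}
The density $g_B(\cdot\mid x)$ depends on $x$ only through $z=B\tp x$. Let $F_z$ be
its distribution function, which is a continuous increasing bijection of $[0,1]$.
Then \eqref{eq:model} holds with $f(z,\epsilon)=F_z^{-1}(\Phi(\epsilon))$. Also
$\Sigma=I_p$ and $\E[X\mid B\tp X]=BB\tp X$.

\paragraph{The central curve.}
Since $\E\sin(b_j\tp X)=0$, the response is uniform on $[0,1]$. Hence, by
\eqref{eq:identities},
\begin{equation}\label{eq:curve}
m(y)=\E[X\,g_B(y\mid X)]=\sqrt{2\lambda}\,\sum_{j=1}^d\cos(j\pi y)\,b_j,
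\qquad \Lambda=\lambda BB\tp .
\end{equation}
This formula defines a continuous curve on all of $\R$. As $\lambda\leq1$, the
first three properties in Definition~\ref{def:class} hold.

\paragraph{Sliced stability.}
Write $u(y)=\beta\tp m(y)=\sum_{j=1}^dc_j\cos(j\pi y)$. Then
\[
\int_0^1u'(y)^2\dd y=\frac{\pi^2}2\sum_{j=1}^dj^2c_j^2\leq\pi^2d^2\,\var(u(Y)).
\]
Wirtinger's inequality states that, for a $C^1$ function $u$ with average $\bar u$
on an interval $J$ of length $\ell$, one has
$\int_J(u-\bar u)^2\leq(\ell/\pi)^2\int_J(u')^2$. As $Y$ is uniform, the slices
$J_h=[a_{h-1},a_h]\cap[0,1]$ in Definition~\ref{def:wssc} have lengths
$0<\ell_h\leq2/H$. Thus
\[
\frac1H\sum_{h=1}^H\var(u(Y)\mid Y\in J_h)
\leq\frac1H\sum_{h=1}^H\frac{\ell_h}{\pi^2}\int_{J_h}(u')^2
\leq\frac{2d^2}{H^2}\,\var(u(Y)).
\]
This is the weak $(K,\tau)$-SSC whenever $K^2\geq2\tau d^2$. The pair
$(K,\tau)=(8d,32)$ qualifies, which proves (i).

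\paragraph{The KL divergence.}
The law of $X$ does not depend on $B$. From $\log t\leq t-1$ and
$g_{\wt B}\geq1/2$ we get
\begin{equation}\label{eq:chi}
\kl(\P_B,\P_{\wt B})\leq\E\int_0^1\frac{(g_B-g_{\wt B})^2}{g_{\wt B}}\dd y
\leq2\,\E\int_0^1(g_B-g_{\wt B})^2\dd y ,
\end{equation}
where the densities are evaluated at $(y\mid X)$. By \eqref{eq:identities}, and
because the sine is $1$-Lipschitz, the right-hand side equals
\[
2e\lambda\sum_{j=1}^d\E\big(\sin(b_j\tp X)-\sin(\wt b_j\tp X)\big)^2
\leq2e\lambda\sum_{j=1}^d\|b_j-\wt b_j\|^2 .
\]
This proves (ii).\qed

\subsection{Proof of Lemma~\ref{lem:chart}}

Let $A=\binom{I_d}{\Theta}$ and $S=(I_d+\Theta\tp\Theta)^{1/2}$, so that
$A=B_\Theta S$ and $S\succeq I_d$. Define $\wt A$ from $\wt\Theta$ in the same way,
and put $D=B_\Theta-B_{\wt\Theta}$. The symmetric part of
$B_\Theta\tp D=I_d-B_\Theta\tp B_{\wt\Theta}$ is $\frac12D\tp D$. Hence
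\[
\Tr(A\tp D)=\tfrac12\Tr(SD\tp D)\geq\tfrac12\|D\|_F^2 ,
\]
and likewise $-\Tr(\wt A\tp D)\geq\frac12\|D\|_F^2$. Adding these and applying the
Cauchy--Schwarz inequality gives
$\|D\|_F^2\leq\|A-\wt A\|_F\|D\|_F=\|\Theta-\wt\Theta\|_F\|D\|_F$.

For the second claim, $R_\Theta=\Theta(I_d+\Theta\tp\Theta)^{-1}$. If $s_i$ are the
singular values of $\Theta$, then those of $\Theta-R_\Theta$ are
$s_i^3/(1+s_i^2)\leq s_i^2/2$. Since $\sum_is_i^4=\|\Theta\tp\Theta\|_F^2$, the
claim follows.\qed

\section{Proof of Corollary~\ref{cor:larger}}\label{app:larger}

It suffices to find a family with the properties in Proposition~\ref{prop:family}.
Let $w(y)=d^{-1/2}(\cos\pi y,\dots,\cos d\pi y)\tp$. Then $\|w\|\leq1$,
$\int_0^1w=0$ and $\int_0^1ww\tp=I_d/(2d)$. Replace \eqref{eq:density} by
\[
g_B(y\mid x)=1+\sqrt{2d\lambda}\,\Big(\psi_B(y,x)-\int_0^1\psi_B(t,x)\dd t\Big),
\qquad \psi_B(y,x):=e^{\|w(y)\|^2/2}\sin\big(x\tp Bw(y)\big).
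\]
This function integrates to one in $y$ and depends on $x$ only through $B\tp x$.
Since $|\psi_B|\leq\sqrt e$ and $\lambda\leq1/(88d)$, we have $g_B\geq1/2$.

We have $\E\psi_B(y,X)=0$, and $\E[X\psi_B(y,X)]=Bw(y)$ by \eqref{eq:identities}.
So $Y$ is again uniform and \eqref{eq:curve} is unchanged. The proof of (i)
therefore applies as it stands. For (ii), we use \eqref{eq:chi} and the fact that
centering does not increase the $L^2[0,1]$ norm:
\begin{align*}
\kl(\P_B,\P_{\wt B})&\leq4d\lambda\,\E\int_0^1(\psi_B-\psi_{\wt B})^2\dd y\\
&\leq4ed\lambda\int_0^1\|(B-\wt B)w(y)\|^2\dd y=2e\lambda\|B-\wt B\|_F^2 .
\end{align*}
The three steps in Appendix~\ref{app:lower} now give the result.\qed

\section{Proof of Theorem~\ref{thm:GP}}\label{app:GP}

We use the following classical inequality \citep{gebelein1941}. If $U,V$ are
jointly normal standard variables with correlation $\rho\in[0,1]$, and $h$ is
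bounded and measurable, then
\begin{equation}\label{eq:gebelein}
0\leq\Cov(h(U),h(V))\leq\rho\,\E h(U)^2 .
\end{equation}
Indeed, the covariance equals $\sum_{k\geq1}\hat h_k^2\rho^k$, where $\hat h_k$ are
the coefficients of $h$ in the orthonormal Hermite basis.

Below, $\E$ is taken with $f$ held fixed. Let $Z=B\tp X\sim N(0,I_d)$ and
$\mu_i(y)=\E[Z_i\mid Y=y]$. Since $\E[X\mid Y]=B\,\E[Z\mid Y]$,
\[
d\,\lambda_d(\Lambda_f)\leq\Tr(\Lambda_f)=\sum_{i=1}^d\E\mu_i(Y)^2 .
\]
Fix $i$. Put $h_y(u)=\sigma^{-1}\varphi((y-u)/\sigma)$ and
$G(y)=\E[Z_i\,h_y(f(Z))]$. Then $G$ is the product of $\mu_i$ and the density of
$Y$, so $\E|\mu_i(Y)|=\int|G(y)|\dd y$.

\textbf{Step 1: The second moment of $G(y)$.}
Each $f(z)$ is standard normal, so $\E_fh_y(f(z))=r(y)$ for all $z$, where $r$ is
the density of $U+\sigma\varepsilon$ for an independent $U\sim N(0,1)$. As
$\E Z_i=0$, it follows that $\E_fG(y)=0$. Also $\E h_y(U)^2\leq C_0r(y)/\sigma$.
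Let $Z'$ be an independent copy of $Z$. By Fubini's theorem and
\eqref{eq:gebelein},
\begin{align*}
\E_fG(y)^2&=\E\Big[Z_iZ_i'\;\Cov_f\big(h_y(f(Z)),h_y(f(Z'))\big)\Big]\\
&\leq\frac{C_0r(y)}\sigma\,\E\Big[|Z_iZ_i'|\,e^{-\alpha\|Z-Z'\|^2}\Big]
\leq\frac{C_0r(y)}\sigma\,(1+4\alpha)^{-(d-1)/2}.
\end{align*}
In the last step, coordinate $i$ contributes at most $\E|Z_iZ_i'|\leq1$, and each
other coordinate $j$ contributes $\E e^{-\alpha(Z_j-Z_j')^2}=(1+4\alpha)^{-1/2}$.

\textbf{Step 2: Integration over $y$.}
By the Cauchy--Schwarz inequality,
\[
\Big(\int\sqrt{r(y)}\dd y\Big)^2
\leq\int\frac{\mathrm dy}{1+y^2}\int(1+y^2)\,r(y)\dd y\leq\pi(2+\sigma^2).
\]
Therefore
\[
\E_f\E|\mu_i(Y)|\leq\int\big(\E_fG(y)^2\big)^{1/2}\dd y
\leq\Big\{\frac{\pi C_0(2+\sigma^2)}\sigma\Big\}^{1/2}(1+4\alpha)^{-(d-1)/4}.
\]

\textbf{Step 3: Conclusion.}
Conditional Jensen's inequality gives $\E\mu_i(Y)^4\leq\E Z_i^4=3$ for every $f$.
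By H\"older's inequality,
\[
\E_f\E\mu_i(Y)^2\leq\big(\E_f\E|\mu_i(Y)|\big)^{2/3}\big(\E_f\E\mu_i(Y)^4\big)^{1/3}
\leq C_*(1+4\alpha)^{-(d-1)/6}.
\]
Averaging over $i$ proves the first assertion. The right-hand side equals
$(\wt Ce^{-\theta d})^2$, so the second assertion follows from Markov's
inequality.\qed

\end{document}
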